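\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\cc{\mathbb C}
\def\nn{\mathbb N}
\def\zz{\mathbb Z}
\def\bS{\mathbb S}
\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ka{\kappa}
\def\si{\sigma}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\<{\langle}
\def\>{\rangle}
\def\GL{\mathrm{GL}}
\def\Aut{\mathrm{Aut}}
\def\Sym{\mathrm{Sym}}
\def\og{\widehat g}
\def\br{\underline{R}}

\title{Kronecker coefficients and barriers for border rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove three barriers for the approach to the border rank of
$n\times n\times n$ tensors via Kronecker coefficients.  First, multiplicity
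obstructions which come from the symmetries of the unit tensor certify border
rank at most $O(n\log^3 n)$.  In particular, they cannot show that the exponent
of matrix multiplication exceeds~$2$.  Second, every equation for border
rank~$r$ has degree $\Omega(r^2/n)$, and degree $\Omega(r^{5/4})$ once
$r\ge 120\,n\ln n$.  Third, multiplicity obstructions of any kind certify
border rank at most $O(n^{3/2})$, although almost all tensors have border
rank $\Theta(n^2)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
The \emph{Kronecker coefficients} $g(\la,\mu,\nu)$ describe polynomial
functions on tensors.  Let $V=\cc^n\otimes\cc^n\otimes\cc^n$ and
$G=\GL_n\times\GL_n\times\GL_n$.  The forms of degree $d$ on $V$ decompose as
$$
\cc[V]_d \,=\, \bigoplus_{\la,\mu,\nu\,\vdash d}
\bigl(\bS_\la\cc^n\otimes\bS_\mu\cc^n\otimes\bS_\nu\cc^n\bigr)^{*\ \oplus\, g(\la,\mu,\nu)},
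$$
where the partitions have at most $n$ rows and $\bS_\la$ is the Schur functor.

Let $\si_r\subseteq V$ be the closure of the set of tensors of rank at
most~$r$.  The \emph{border rank} $\br(T)$ is the least $r$ such that
$T\in\si_r$.  Denote by $g_r(\la,\mu,\nu)$ and $g_T(\la,\mu,\nu)$ the
multiplicities of the above module in the coordinate rings of $\si_r$ and of
the orbit closure $\overline{G\cdot T}$.  Both are at most $g(\la,\mu,\nu)$,
and $T\in\si_r$ implies $g_T\le g_r$.  Thus a triple with
$$
(\ast)\qquad g_T(\la,\mu,\nu)\,>\,g_r(\la,\mu,\nu)
$$
proves that $\br(T)>r$.  Such a triple is called a \emph{multiplicity
obstruction}, and an \emph{occurrence obstruction} when the right hand side
is zero.

The search for obstructions is the program of \emph{geometric complexity
theory}~\cite{MS}.  It motivates much of the work on saturation and
complexity of Kronecker coefficients, where the answers have been
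negative: see~\cite{IMW}, and the paper by Pak and Panova~\cite{PP1} for the
reduced coefficients.  These results suggest that obstructions are hard to
find.  We show that in a wide range they do not exist.

\subsection{Symmetry obstructions}
B\"urgisser and Ikenmeyer~\cite{BI1} proposed to apply this program to the
tensor $M_q$ of $q\times q$ matrix multiplication, for which $n=q^2$.
Recall that $\br(M_q)=q^{\omega+o(1)}$, where $\omega\ge 2$ is the
\emph{exponent of matrix multiplication}.

\begin{thm}[\cite{BI2}]
Occurrence obstructions prove that $\br(M_q)\ge \frac32\,q^2-2$.
\end{thm}

No formula for $g_r$ is known.  The idea of the program is to bound it using
symmetries.  The stabilizer $H_r\subset(\GL_r)^3$ of the \emph{unit tensor}
$\sum_{i=1}^r e_i\otimes e_i\otimes e_i$ consists of the triples
$(D_1P,D_2P,D_3P)$, where $P$ is a permutation matrix and the $D_i$ are
diagonal with $D_1D_2D_3=I$.  The multiplicities in the coordinate ring of
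its orbit are
$$
\og_r(\la,\mu,\nu)\,:=\,\dim\bigl(\bS_\la\cc^r\otimes\bS_\mu\cc^r\otimes\bS_\nu\cc^r\bigr)^{H_r}
\,\ge\, g_r(\la,\mu,\nu),
$$
see~\cite{BI1}.  These numbers are explicit sums of products of Kronecker,
plethysm and Littlewood--Richardson coefficients.  We call a triple with
$g_T>\og_r$ a \emph{symmetry obstruction}.  Our main result says that such
obstructions give only nearly linear lower bounds.

\begin{thm}\label{t:sym}
There is a constant $C$ with the following property.  For all $n\ge 2$, all
$r\ge C\,n\log^3 n$, all $T\in V$ and all $\la,\mu,\nu$, we have
$$
g_T(\la,\mu,\nu)\,\le\,\og_r(\la,\mu,\nu).
$$
In particular, symmetry obstructions cannot prove that $\omega>2$.
\end{thm}

The closest earlier results are the barriers for the permanent, versus the
determinant~\cite{IP,BIP} and versus matrix powering~\cite{GIP}.  For tensors,
\cite[Thm~4.6]{BI1} gives a barrier for the coarser version in which $\GL$ is
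replaced by $\mathrm{SL}$.  All these concern only occurrence.  Multiplicities
are known to be stronger than occurrences~\cite{DIP}, and they have been used
to separate orbit closures via symmetries~\cite{IK}.

\subsection{Degrees of equations}
Every obstruction of degree $d$ yields a nonzero form of degree $d$ which
vanishes on~$\si_r$.  We call such a form an \emph{equation} of~$\si_r$.
The standard lower bound is linear.

\begin{thm}[see~\cite{LM}]
Every equation of $\si_r$ has degree at least $r+1$.
\end{thm}

As far as we know, the following is the first superlinear bound.

\begin{thm}\label{t:deg}
Every equation of $\si_r$ has degree $d>r^2/(20\,n)$.  If $r\ge120\,n\ln n$,
then also $d\ge (r/8)^{5/4}$.
\end{thm}

In other words, in smaller degrees the $g_r(\la,\mu,\nu)$ are exactly the
Kronecker coefficients.  For $n^2/100\le r\le n^2/16$ the first bound is
optimal up to a constant, see~$\S$\ref{ss:sharp}.  The theorem applies to all
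equations, while the barrier in~\cite{EGOW} applies to minors of matrices of
linear forms.

\subsection{Arbitrary multiplicity obstructions}
Suppose now that the numbers $g_r$ were known exactly.  Our last result shows
that they would still not determine the border rank.

\begin{thm}\label{t:mult}
For all $r\ge 31\,n^{3/2}$, all $T\in V$ and all $\la,\mu,\nu$, we have
$$
g_T(\la,\mu,\nu)\,\le\,g_r(\la,\mu,\nu).
$$
\end{thm}

A generic tensor has $\br(T)\ge n^2/3$, by a dimension count.  So for almost
all tensors, the best bound given by~$(\ast)$ is off by a factor
$\Omega(\sqrt n)$.  Note that Theorem~\ref{t:mult} says nothing
about~$\omega$, see~$\S$\ref{ss:gap}.

\medskip

\section{Nonexistence of symmetry obstructions}\label{sec:sym}

\subsection{Preliminaries}
We refer to~\cite{Mac,Pro} for partitions, Kostka numbers $K_{\la\ga}$, the
Cauchy identities and Schur--Weyl duality.  We write $\log=\log_2$ and
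$D_m(\la):=\dim\bS_\la\cc^m$.

Multiplicities are dimensions of spaces of \emph{highest weight vectors}
(HWV's), and the types of HWV's add under multiplication.  A HWV of type
$(\la,\mu,\nu)$ in $\cc[V]$ has degree $\la_i$ in the variables
$x_{i\ast\ast}$, degree $\mu_j$ in $x_{\ast j\ast}$ and degree $\nu_k$ in
$x_{\ast\ast k}$.  The substitution $x=(X\otimes Y\otimes Z)\,T$ embeds the
coordinate ring of $\overline{G\cdot T}$ into the polynomials in three
$n\times n$ matrices.  By the Cauchy identity,
\begin{equation}\label{eq:upper}
g_T(\la,\mu,\nu)\,\le\, D_n(\la)\,D_n(\mu)\,D_n(\nu).
\end{equation}

Consider polynomials in vectors $a_i,b_i,c_i\in\cc^n$, where $1\le i\le r$.
By the Cauchy identity again, the HWV's of type $(\la,\mu,\nu)$ form a copy
of $\bS_\la\cc^r\otimes\bS_\mu\cc^r\otimes\bS_\nu\cc^r$.  Those of
multidegrees $\al,\be,\ga\in\nn^r$ in $(a_i),(b_i),(c_i)$ form a space of
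dimension $K_{\la\al}K_{\mu\be}K_{\nu\ga}$.  For example, the determinant
$\det_J(a)$ formed by the first $|J|$ coordinates of the vectors $a_j$,
$j\in J$, is a HWV of type $(1^{|J|},\varnothing,\varnothing)$.

Let $U_\de$ be this space for $\al=\be=\ga=\de$, and let
$\Aut(\de)\subseteq S_r$ be the stabilizer of~$\de$.  The invariants of the
diagonal part of $H_r$ form the sum of all $U_\de$.  Therefore
\begin{equation}\label{eq:orbit}
\og_r(\la,\mu,\nu)\,=\,\sum_{\de\,\in\,\nn^r/S_r}\dim U_\de^{\Aut(\de)}.
\end{equation}
In particular, $\og_r$ is weakly increasing in~$r$.  The substitution
$x=\sum_i a_i\otimes b_i\otimes c_i$ shows that $g_r\le\og_r$.

The spaces $U_\de$ are easily seen to be large.  The difficulty is that they
could have few invariants.  We bound the invariants by an argument from the
proof of the normal basis theorem.

\begin{lemma}\label{l:normal}
Let a finite group $S$ act linearly on a vector space.  Let $f$ be a
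polynomial and $x$ a point such that $f(x)\ne0$, and $f(\pi x)=0$ for all
$\pi\in S\setminus\{1\}$.  Let $U$ and $W$ be finite-dimensional spaces of
polynomials, such that $U$ is $S$-stable and $(\pi f)\,W\subseteq U$ for all
$\pi\in S$.  Then $\dim U^S\ge \dim W/|S|$.
\end{lemma}

\begin{proof}
Send $w\in W$ to the tuple of $|S|$ invariants
$\sum_{\tau\in S}(\tau\pi f)(\tau w)\in U^S$, indexed by $\pi\in S$.  At the
point $x$, the matrix $(\tau\pi f)_{\pi,\tau}$ is a nonzero multiple of a
permutation matrix.  So it is invertible over the field of rational
functions, and our linear map is injective.
\end{proof}

\begin{lemma}\label{l:kostka}
Let $\theta\vdash s$, and let $\ga$ be a weak composition of $s$ with all parts
at most $s/m$.  Then $D_m(\theta)\le (s+1)^m K_{\theta\ga}$.
\end{lemma}

\begin{proof}
We have $D_m(\theta)=\sum_\al K_{\theta\al}$, a sum over at most $(s+1)^m$
vectors $\al\in\nn^m$.  After sorting, every such $\al$ dominates $\ga$, so
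$K_{\theta\al}\le K_{\theta\ga}$.
\end{proof}

\subsection{Breaking the symmetry}
Let $N=2^{L+1}$ be the least power of two such that $N\ge 18\,n\log n$, and let
$M:=8\lceil\log n\rceil^2$.  Note that $N\ge 2M$ and $MN=O(n\log^3n)$.  For the
rest of this section we assume that $r\ge 24\,MN$, and set
$h:=\lfloor\sqrt{r/3}\rfloor$.  A partition with at most $n$ rows is called
\emph{tall} if it has more than $r/3$ boxes below row~$h$.

We work with polynomials in $N$ triples $(a_i,b_i,c_i)$, which are permuted
by~$S_N$.

\begin{lemma}\label{l:rigid}
Let $\la$ and $\mu$ be tall.  Then there are partitions $\la^\circ,\mu^\circ$
formed by some of the columns of $\la,\mu$, a HWV $f$ of type
$(\la^\circ,\mu^\circ,\varnothing)$ and multidegrees $\ve,\ve',0$, a point~$x$,
and a labeling $\ell:[N]\to\{0,\ldots,M-1\}$, such that:

\smallskip
{\rm (1)} \ $\ve_i$ and $\ve_i'$ are at most $4\log n$, and depend only on $\ell(i)$;

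{\rm (2)} \ $f(x)\ne0$, and $f(\pi x)=0$ for every $\pi\in S_N\setminus\{1\}$
which preserves~$\ell$.
\end{lemma}

\begin{proof}
\emph{Choice of columns.} \ The columns of $\la$ of height greater than $h$
contain more than $r/3$ boxes.  Divide them into at most $\log n$ groups,
according to the interval $[2^{u+1},2^{u+2})$ which contains the height.  Fix a
group with the most boxes, and the corresponding~$u$.  Then
$$
2^{u+1}\le n,\qquad 2^{u+2}>\sqrt{r/3},\qquad t:=2^{L-u}\ge N/n>\max\{u,3\}.
$$
The group has more than $r/(3\cdot2^{u+2}\log n)\ge 2t(u+1)$ columns.  Let
$\la^\circ$ consist of exactly $2t(u+1)$ of them.

\smallskip
\emph{Colors and tags.} \ Split $[N]$ into two \emph{halves}, and identify each
half with $\{0,1\}^L$.  Write an element of a half as $(p,y)$, where
$p\in\{0,1\}^u$ consists of the first $u$ bits, and the other bits encode
$y\in\{0,\ldots,t-1\}=\zz/t\zz$.  Its \emph{color} is the pair formed by the
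half and by~$p$, so there are $k=2^{u+1}$ colors.  Its \emph{tag} is $y$ if
$1\le y\le u$ and $p_y=1$, and is $0$ otherwise.  The nonzero tags in a color
class determine~$p$.

\smallskip
\emph{The polynomial.} \ Put $p_0:=0$.  In each half, consider the $t(u+1)$ sets
$$
I_{y,j}\,:=\,\bigl\{(p,\,y+p_j)\,:\,p\in\{0,1\}^u\bigr\},\qquad y\in\zz/t\zz,\quad 0\le j\le u.
$$
Each contains every color of its half exactly once, and each element of the
half lies in $u+1$ of them.  Match these $2t(u+1)$ sets with the columns
of~$\la^\circ$.  Enlarge each set, by elements of the opposite half, to a set
$J$ whose size is the height of its column.  This takes at least $2^u$ and
fewer than $3\cdot2^u$ elements.  To choose them, order the opposite half
cyclically, first by $y$ and then by $p$, and use intervals placed end to end.

Every $J$ now contains all $k$ colors.  The product $f_A:=\prod_J\det_J(a)$ is a
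HWV of type $(\la^\circ,\varnothing,\varnothing)$.  Its degree $\ve_i$ in $a_i$
is at most $4(u+1)\le4\log n$, and takes at most two values on each half, which
are consecutive.

\smallskip
\emph{The point.} \ Number the colors $1,\ldots,k$.  If $i$ has color $c$, let
$a_i$ be the sum of $e_c$ and a generic vector in the span of
$e_{k+1},\ldots,e_n$, chosen independently for each~$i$.  Let
$I\subseteq[N]$ with $k\le|I|\le n$.  If $I$ misses a color, then
$\det_I(a)=0$, as the matrix has a zero row.  Otherwise $\det_I(a)\ne0$.  To see
this, specialize the generic vectors to zero for one element of each color, and
to $e_{k+1},\ldots,e_{|I|}$ for the others.  In particular, $f_A(a)\ne0$.

Suppose that $\pi$ preserves the halves and the tags, and that
$f_A(a_{\pi(1)},\ldots,a_{\pi(N)})\ne0$.  We claim that $\pi$ preserves the
colors.  Indeed, every $\pi(J)$ contains all colors, so every $\pi(I_{y,j})$
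contains all colors of its half.  Fix a half, and let $\vp_y(p)$ be the color of
$\pi(p,y)$.  The case $j=0$ shows that $\vp_y$ is a bijection onto the colors of
this half.  The case $j\ge1$ then shows that $\vp_y$ and $\vp_{y+1}$ map
$\{p:p_j=1\}$ onto the same set.  So $\vp_y^{-1}\vp_{y+1}$ preserves every bit,
and $\vp_y=\vp_{y+1}$.  Thus $\pi$ permutes the color classes of the half.  It
fixes each class because it preserves the tags.

\smallskip
\emph{Conclusion.} \ Repeat the construction for $\mu$ and the vectors $b_i$,
with the same halves but with the $L$ bits read in reverse order.  This gives an
exponent $u'$, new colors and tags, and a polynomial $f_B$ of
multidegree~$\ve'$.  Let $f:=f_Af_B$ and $x:=(a_i,b_i,0)_i$.  Let $\ell(i)$
record the half of $i$, its two tags, and the parities of $\ve_i$
and~$\ve'_i$.  There are at most $M$ labels, and (1) holds.  Finally,
$2^{u+u'}>r/48\ge 2^L$, so every element is determined by its two colors.  The
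claim now gives~(2).
\end{proof}

\subsection{Proof of Theorem~\ref{t:sym}}
Let $\la,\mu,\nu\vdash d$ have at most $n$ rows, and take $C$ large enough so
that $r\ge24\,MN$.

Suppose first that two of the partitions, say $\la$ and $\mu$, are not tall.
Let $F\in\cc[V]$ be a nonzero HWV of type $(\la,\mu,\nu)$, and let
$Q\subseteq[n]^3$ be the set of indices of the variables in one of its
monomials.  Then $F$ is nonzero at some tensor supported on~$Q$.  The points
$(i,j,k)\in Q$ with $i,j\le h$ lie on $h^2\le r/3$ axis-parallel lines, and there
are at most $2r/3$ other points.  So this tensor has rank at most~$r$.  Therefore
$g_T\le g=g_r\le\og_r$.

We can thus assume that $\la$ and $\mu$ are tall, so that $d>r/3\ge8MN$.  Apply
Lemma~\ref{l:rigid}, and set $\la^\bullet:=\la-\la^\circ$,
$\mu^\bullet:=\mu-\mu^\circ$.  These are partitions of size at least $d/2$,
since $|\la^\circ|,|\mu^\circ|\le 4N\log n$.

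Call $\de\in\nn^N$ \emph{admissible} if $|\de|=d$, and for all $i$ we have
$$
2M\,\le\,\de_i\,\le\, d/(6n),\qquad \lfloor\de_i/2\rfloor\equiv\ell(i)\pmod M.
$$
For such $\de$, the group $\Aut(\de)$ preserves $\ell$, and hence also $\ve$
and~$\ve'$.  Let $W$ be the space of HWV's of type
$(\la^\bullet,\mu^\bullet,\nu)$ and multidegrees $\de-\ve$, $\de-\ve'$, $\de$.
These vectors are nonnegative, and $(\pi f)\,W\subseteq U_\de$ for all
$\pi\in\Aut(\de)$.  Lemma~\ref{l:normal}, followed by Lemma~\ref{l:kostka} with
$m=3n$, gives
\begin{equation}\label{eq:inv}
\dim U_\de^{\Aut(\de)}\,\ge\,
\frac{K_{\la^\bullet,\,\de-\ve}\,K_{\mu^\bullet,\,\de-\ve'}\,K_{\nu\de}}{N!}
\,\ge\,\frac{D_{3n}(\la^\bullet)\,D_{3n}(\mu^\bullet)\,D_{3n}(\nu)}{N!\,(d+1)^{9n}}\,.
\end{equation}

Next we count admissible vectors.  Since $N\ge2M$, we can choose
$\eta_i\in\{0,1\}$ so that
$$
K\,:=\,\frac1{2M}\Bigl(d-\sum_i\bigl(2\ell(i)+\eta_i\bigr)\Bigr)
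$$
is an integer.  We have $N\le d/(4M)\le K\le d/(2M)$.  Let
$s:=\lfloor K/N\rfloor\ge1$, and write $K=k_1+\ldots+k_N$ with
$k_i\in\{s,s+1\}$.  Split the indices into $N/2$ pairs, and in each pair move
between $0$ and $s-1$ units from the first entry to the second.  We obtain
$s^{N/2}\ge s^{9n}$ vectors with $1\le k_i\le 2s$.  Each gives an admissible
vector $\de_i=2Mk_i+2\ell(i)+\eta_i$, because
$\de_i<6Ms\le3d/N\le d/(6n)$.  Note that
\begin{equation}\label{eq:s}
s\,\ge\, d/(8MN)\,\ge\,(d+1)/(16MN).
\end{equation}

It remains to compare the dimensions.  The first $n$ columns of $\la$ contain
more than $r/3$ boxes.  This is clear if $\la_{h+1}\le n$, and otherwise they
contain at least $(h+1)\,n\ge(h+1)^2$ boxes.  By the hook-content formula, the
ratio $D_{3n}(\la)/D_n(\la)$ is the product of $(3n+c)/(n+c)$ over the contents
$c$ of the boxes.  All factors are at least~$1$, and those with $c\le n$ are at
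least~$2$.  Also $D_{3n}(\la)\le(3n)^{|\la^\circ|}D_{3n}(\la^\bullet)$, since
$\bS_\la$ occurs in $\bS_{\la^\circ}\otimes\bS_{\la^\bullet}$, and similarly
for~$\mu$.  Together with~\eqref{eq:upper}, this gives
\begin{equation}\label{eq:gain}
D_{3n}(\la^\bullet)\,D_{3n}(\mu^\bullet)\,D_{3n}(\nu)\,\ge\,
2^{r/3}\,(3n)^{-8N\log n}\,g_T(\la,\mu,\nu).
\end{equation}

Every $S_N$-orbit contains at most $N!$ admissible vectors.  From
\eqref{eq:orbit}--\eqref{eq:gain} we obtain
$$
\og_r(\la,\mu,\nu)\,\ge\,\og_N(\la,\mu,\nu)\,\ge\,
\frac{2^{r/3}}{(N!)^2\,(16MN)^{9n}\,(3n)^{8N\log n}}\ g_T(\la,\mu,\nu).
$$
The denominator depends only on $n$, and is $2^{O(n\log^3n)}$.  So the fraction
is at least $1$ when $C$ is large enough. \qed

\medskip

\section{Degree bounds via contents}\label{sec:deg}

\subsection{Thin forms}
For an integer $b\ge1$, call a form $F$ on a space of tensors \emph{$b$-thin}
if $\partial_z^{\,b+1}F=0$ for every tensor $z$ of rank one.  Here $\partial_z$
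is the directional derivative.  Derivatives of $b$-thin forms are $b$-thin.  We
show that thin forms have small degree.

Equip $A\otimes B\otimes C$ with the standard Hermitian product, linear in the
first argument.  A form of degree $m$ is $F(x)=\<x^{\otimes m},\vp\>$ for a
unique symmetric tensor $\vp\in(A\otimes B\otimes C)^{\otimes m}$.  Every
$\pi\in S_m$ gives three commuting operators $\pi^A,\pi^B,\pi^C$, which permute
the copies of one factor, and $\pi^A\pi^B\pi^C\vp=\vp$.  For $R\subseteq[m]$,
let $\Pi^A_R$ be the average of $\pi^A$ over the permutations of~$R$, and
similarly for $B$ and~$C$.  The powers $z^{\otimes(b+1)}$ of rank one tensors span
$\Sym^{b+1}A\otimes\Sym^{b+1}B\otimes\Sym^{b+1}C$.  So $F$ is $b$-thin if and
only if
\begin{equation}\label{eq:thin}
\Pi^A_R\,\Pi^B_R\,\Pi^C_R\,\vp\,=\,0\qquad\text{for all}\ \ |R|=b+1.
\end{equation}
Recall that the sum $\sum_{i\ne j}\tau_{ij}$ of transpositions, over ordered
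pairs, acts on the Specht module $[\rho]$ as twice the sum of the contents, that
is, as $\sum_i\rho_i^2-\sum_j(\rho'_j)^2$.

\begin{lemma}\label{l:casimir}
Let $F\ne0$ be a $b$-thin form of degree $m$ on
$\cc^u\otimes\cc^n\otimes\cc^n$.  Then $m\le3ub^2+2nb$.
\end{lemma}

\begin{proof}
Assume $m\ge 1$ and $\|\vp\|=1$.  For a unit vector $a\in A=\cc^u$, let $P_i$ be
the orthogonal projection onto $\cc a$ in the $i$-th copy of~$A$.  Then $\vp$ is
the orthogonal sum of the vectors
$$
\vp_S\,:=\,\prod_{i\in S}P_i\,\prod_{i\notin S}(1-P_i)\ \vp,\qquad S\subseteq[m].
$$
Let $R\subseteq S$ and $|R|=b+1$.  For a permutation $\pi$ of $R$, the vector
$\vp_S$ is fixed by $\pi^A$ and by $\pi^A\pi^B\pi^C$.  Hence
$\Pi^B_R\vp_S=\Pi^A_R\Pi^B_R\Pi^C_R\vp_S$.  This is zero by~\eqref{eq:thin},
since the symmetrizers commute with the projection which defines~$\vp_S$.

Let the symmetric group of $S$ act on the copies of~$B$.  The sum of $\Pi_R^B$
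over all such $R$ is central, and it is a positive scalar on $[\rho]$ whenever
$\rho_1>b$.  So only shapes $\rho\vdash s=|S|$ with at most $b$ columns occur
in~$\vp_S$.  For these shapes, $\sum_i\rho_i^2-\sum_j(\rho_j')^2\le bs-s^2/b$.
Thus
$$
\sum_{i\ne j\in S}\bigl\<(\tau^B_{ij}+1/b)\,\vp_S,\,\vp_S\bigr\>\,\le\, b\,|S|\,\|\vp_S\|^2 .
$$
Summing over $S$, we get
$$
\sum_{i\ne j}\bigl\<P_iP_j\,(\tau^B_{ij}+1/b)\,\vp,\,\vp\bigr\>\,\le\, b\sum_i\<P_i\vp,\vp\>.
$$
Now average over $a$ in the unit sphere.  The average of $P_i$ is $1/u$, and the
average of $P_iP_j$ is $(1+\tau^A_{ij})/(u^2+u)$.  Since
$\tau_{ij}^A\tau_{ij}^B\vp=\tau_{ij}^C\vp$, we obtain
$$
\sum_{i\ne j}\Bigl\<\Bigl(\tau^B_{ij}+\tau^C_{ij}+\frac{1+\tau_{ij}^A}{b}\Bigr)\vp,\,\vp\Bigr\>
\,\le\, b\,m\,(u+1).
$$
Only shapes with at most $k$ rows occur in $(\cc^k)^{\otimes m}$, so all
eigenvalues of $\sum_{i\ne j}\tau_{ij}$ on this space are at least $m-km$.  The
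left hand side is therefore at least $m(m-u)/b-2m(n-1)$.  We conclude that
$m\le u+(u+1)b^2+2(n-1)b\le3ub^2+2nb$.
\end{proof}

\begin{lemma}\label{l:chain}
Let $F\ne0$ be a $b$-thin form of degree $m$ on $V$.  Then
$m\le12\,nb+108\,b^5$.
\end{lemma}

\begin{proof}
Assume $m>b$.  The symmetric tensors which satisfy~\eqref{eq:thin} form a
$G$-module, so we can take $\vp$ to be a HWV of some type $(\la,\mu,\nu)$.  Let
$w:=6b^2$.  Suppose $\la$ has $u\ge1$ rows longer than $w$, of total size~$m'$.
Take a monomial of $F$, and differentiate $F$ by all its factors $x_{ijk}$ with
$i>u$.  We get a nonzero $b$-thin form of degree $m'$ on
$\cc^u\otimes\cc^n\otimes\cc^n$.  By Lemma~\ref{l:casimir},
$m'\le3ub^2+2nb\le m'/2+2nb$.  So $\la$ has at most $4nb$ boxes to the right of
column~$w$.  The same holds for $\mu$ and~$\nu$.

By Schur--Weyl duality, $\vp$ corresponds to a nonzero $S_m$-invariant vector in
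$[\la]\otimes[\mu]\otimes[\nu]$ which satisfies~\eqref{eq:thin}.  Twist each
factor by the sign character, and apply Schur--Weyl duality for $\GL_m$.  This
gives a nonzero alternating tensor
$\psi\in(\cc^m\otimes\cc^m\otimes\cc^m)^{\otimes m}$ of weight
$(\la',\mu',\nu')$, which is killed by the triple antisymmetrizer on $b+1$
positions.  View $\psi$ as a function of $m$ points $(i_t,j_t,k_t)\in[m]^3$.
Then
\begin{equation}\label{eq:anti}
\sum_{\pi,\si,\tau\in S_{b+1}}\mathrm{sign}(\pi\si\tau)\
\psi\bigl((i_{\pi(t)},j_{\si(t)},k_{\tau(t)})_{1\le t\le m}\bigr)\,=\,0.
\end{equation}
Among the tuples where $\psi\ne0$, choose one which minimizes
$\sum_t(i_tj_t+j_tk_t+k_ti_t)$.  Its points are distinct.  Suppose that $b+1$ of
them, say the first $b+1$, increase strictly in all three coordinates.  By the
rearrangement inequality and minimality, only the terms with $\pi=\si=\tau$
survive in~\eqref{eq:anti}.  These terms are equal and nonzero, a contradiction.

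So every line with direction $(1,1,1)$ contains at most $b$ of the points.  The
cube $[w]^3$ is covered by at most $3w^2$ such lines.  The number of points outside
this cube is at most $\sum_{i>w}(\la_i'+\mu_i'+\nu_i')\le12nb$.  Thus
$m\le12nb+3w^2b$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:deg}}

\begin{prop}\label{p:hit}
Every nonzero form $F$ of degree $d\ge1$ on $V$ is nonzero at a tensor of rank
at most
$$
\min\bigl\{\sqrt{20\,nd}\,,\ 1+24\,n\ln d+4\,d^{4/5}\bigr\}.
$$
\end{prop}

\begin{proof}
Choose a rank one tensor $z$ and an integer $b\ge1$ with $\partial_z^{\,b}F\ne0$,
where $b$ is as large as possible.  Then $F$ is $b$-thin.  Replace $F$ by
$\partial_z^{\,b}F$ and repeat.  After some number $s$ of steps we reach a nonzero
constant $\partial_{z_1}^{\,b_1}\cdots\partial_{z_s}^{\,b_s}F$.  So $F$ does not
vanish on the span of $z_1,\ldots,z_s$, and it suffices to bound~$s$.

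Consider a step which lowers the degree from $m$ to $m-b$.
Lemma~\ref{l:casimir} gives $m\le5nb^2$, so $\sqrt m$ drops by at least
$b/(2\sqrt m)\ge1/\sqrt{20n}$.  This proves the first bound.

Lemma~\ref{l:chain} gives $b\ge m/(24n)$ or $b\ge m^{1/5}/3$.  In the first case
$m$ is multiplied by at most $1-1/(24n)$, which happens at most $1+24\,n\ln d$
times.  In the second case $m^{4/5}$ drops by at least
$\frac45\,b\,m^{-1/5}>\frac14$, which happens at most $4d^{4/5}$ times.
\end{proof}

Now let $F$ be an equation of $\si_r$ of degree~$d$.  The first bound gives
$r<\sqrt{20nd}$.  Note that $r<n^2$, since otherwise $\si_r=V$.  If
$r\ge120\,n\ln n$ and $d<(r/8)^{5/4}$, then $d<n^{5/2}$, and the second bound is
less than $1+60\,n\ln n+r/2\le r+1$.  This is a contradiction. \qed

\medskip

\section{Multiplicities via Durfee squares}\label{sec:mult}

\subsection{Derivatives of products of minors}
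Let $\partial^{\le J}F$ denote the span of the partial derivatives of $F$ of
order at most~$J$.  Its dimension is invariant under linear changes of
variables.  It cannot increase when we pass to a limit or set some variables to
zero.

For a partition $\rho$ and a square matrix $X$, let $\Delta_\rho(X)$ be the
product of the leading principal minors of sizes $\rho'_1,\rho'_2,\ldots$\,  The
polynomials in $X$ form a multiplicity-free module under left and right
multiplication, whose HWV's are the~$\Delta_\rho$.  For $k\times k$ matrices and
$\rho_k\ge1$, the Capelli identity (see~\cite{HU}) gives
\begin{equation}\label{eq:capelli}
\det(\partial)\,\Delta_\rho\,=\,\prod_{i=1}^k(\rho_i+k-i)\cdot\Delta_{\rho-(1^k)}.
\end{equation}

Let $h_1$ be the Durfee size of $\rho$, let $h_2$ be the Durfee size of the
partition formed by the rows below row $h_1$, and so on, as in~\cite{And}.  Set
$q(\rho):=h_1^2+h_2^2+\ldots$

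\begin{lemma}\label{l:durfee}
We have $\dim\partial^{\le q(\rho)}\Delta_\rho\ge2^{q(\rho)}$.
\end{lemma}

\begin{proof}
Restrict to block diagonal matrices with blocks of sizes $h_1,h_2,\ldots$\,  Then
$\Delta_\rho$ becomes a product of polynomials $\Delta_\theta$ in disjoint sets of
variables, where $\theta$ runs over the corresponding groups of rows.  It thus
suffices to treat an $h\times h$ matrix $X$ and a partition $\theta$ with $h$
rows, all of length at least~$h$.

Let $E$ be the sum of the irreducible modules generated by $\Delta_\ka$, over
all $\ka\subseteq(h^h)$.  Its elements have degree at most~$h^2$.  By the
Cauchy--Schwarz inequality and the dual Cauchy identity,
$$
\dim E\,=\,\sum_\ka D_h(\ka)^2\,\ge\,\sum_\ka D_h(\ka)\,D_h(\ka')\,=\,2^{h^2}.
$$
We claim that $P\mapsto P(\partial)\Delta_\theta$ is injective on~$E$.  The
polynomial $\Delta_\theta$ is an eigenvector for lower triangular matrices acting
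on the left and upper triangular matrices acting on the right.  So the kernel is
stable under the transposed Borel subgroup.  If it is nonzero, it contains an
eigenvector of that subgroup, which is a product of at most $h$ \emph{trailing}
principal minors.

Write $X$ in block form, with lower right block $X_{22}$ of size $k$, and let
$S=X_{22}-X_{21}X_{11}^{-1}X_{12}$.  Then
$$
\Delta_\theta(X)\,=\,\Delta_{(\theta_1,\ldots,\theta_{h-k})}(X_{11})\cdot
\Delta_{(\theta_{h-k+1},\ldots,\theta_h)}(S).
$$
By~\eqref{eq:capelli}, the trailing minor $\det(\partial/\partial X_{22})$ sends
$\Delta_\theta$ to a nonzero multiple of $\Delta_{\theta-(0^{h-k},1^k)}$, as long
as $\theta_h\ge1$.  Initially $\theta_h\ge h$, so we can apply any $h$ such
operators in turn without getting zero.  This proves the claim.
\end{proof}

\begin{prop}\label{p:few}
Let $F\ne0$ be a form on $V$ such that
$\dim\partial^{\le J}F\le\binom{J+n^2}{n^2}^3$ for all~$J$.  Then $F$ is nonzero
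at a tensor of rank at most $31\,n^{3/2}$.
\end{prop}

\begin{proof}
View a tensor as an $n$-tuple of matrices $X_1,\ldots,X_n$.  Let
$\Gamma=(\GL_n\times\GL_n)^n$ act on these matrices separately.  By Borel's
fixed point theorem, the closure of the $\Gamma$-orbit of the line $\cc F$
contains a line spanned by a HWV
$$
\Delta\,=\,\Delta_{\rho^1}(X_1)\cdots\Delta_{\rho^n}(X_n).
$$
Let $J:=\sum_iq(\rho^i)$.  Lemma~\ref{l:durfee} gives
$$
2^J\,\le\,\dim\partial^{\le J}\Delta\,\le\,\dim\partial^{\le J}F\,\le\,\bigl(e(1+J/n^2)\bigr)^{3n^2}.
$$
Since $2^x>e^3(1+x)^3$ for $x\ge17$, we have $J<17n^2$.

Let $d_i$ be the Durfee size of $\rho^i$.  Write $\rho^i=\ka^i+\tau^i$, where
$\tau^i$ consists of the first $d_i$ columns.  Then $\ka^i$ has at most $d_i$
rows.  If $h_1,h_2,\ldots$ are the successive Durfee sizes of $\rho^i$, then
$$
|\tau^i|\,\le\, h_1^2+h_1h_2+h_2h_3+\ldots\,\le\,2\,q(\rho^i).
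$$

The polynomial $\Delta$ lies in the span of $\Gamma\cdot F$, and
$\Delta(\partial)\Delta>0$ since it has real coefficients.  So
$\Delta(\partial)(\ga F)\ne0$ for some $\ga\in\Gamma$.  Hence the factor
$\prod_i\Delta_{\ka^i}(\partial/\partial X_i)$ of this operator sends $\ga F$ to a
nonzero form of degree $\sum_i|\tau^i|<34n^2$.  This factor differentiates only
along the subspace where each $X_i$ is supported on the top left
$d_i\times d_i$ corner.

Now undo the change of variables $\ga$, which preserves the ranks of the
matrices~$X_i$.  We obtain a subspace $Z\subseteq V$ of tensors of rank at most
$$
d_1+\ldots+d_n\,\le\,\sqrt{nJ}\,<\,\sqrt{17}\ n^{3/2},
$$
and a linear combination $F_1\ne0$ of iterated derivatives of $F$ along $Z$, which
is a form of degree less than $34n^2$.  By Proposition~\ref{p:hit}, we have
$F_1(y)\ne0$ for some $y$ of rank at most $\sqrt{680}\,n^{3/2}$.  (Take $y=0$ if
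$F_1$ is constant.)  So $F$ does not vanish identically on $y+Z$.  It remains to
note that $\sqrt{17}+\sqrt{680}<31$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:mult}}
For a $G$-stable cone $X\subseteq V$, let $L(X)\subseteq V^{\otimes d}$ be the span
of all $x^{\otimes d}$ with $x\in X$.  This $G$-module is dual to the degree $d$
part of the coordinate ring of~$\overline X$.  The orthogonal projection
$$
L(G\cdot T)\,\longrightarrow\, L(\si_r)
$$
commutes with the unitary group $\mathrm U(n)^3$, and hence with~$G$.  It suffices
to show that it is injective.

Let $\vp=\sum_ic_i\,y_i^{\otimes d}\ne0$, where $y_i\in G\cdot T$, and let
$F(x):=\<x^{\otimes d},\vp\>$.  For a form $P$ of degree $j\le d$, we have
$$
P(\partial)F\,=\,\frac{d!}{(d-j)!}\,\sum_i\,\overline{c_i}\ P(\overline{y_i})\,\<x,y_i\>^{d-j}.
$$
This depends only on the polynomial
$P\bigl((X\otimes Y\otimes Z)\,\overline T\,\bigr)$, which has degree $j$ in each of
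three $n\times n$ matrices.  Here the bars denote complex conjugation.  Therefore
$$
\dim\partial^{\le J}F\,\le\,\sum_{j\le J}\binom{j+n^2-1}{j}^3\,\le\,\binom{J+n^2}{n^2}^3.
$$
By Proposition~\ref{p:few}, we have $F(x)\ne0$ for some $x\in\si_r$.  So $\vp$ is
not orthogonal to $L(\si_r)$. \qed

\medskip

\section{Final remarks and open problems}\label{sec:finrem}

\subsection{}\label{ss:gap}
Our results do not close the program of~\cite{BI1} completely.  The tensor $M_q$
has rank at most $q^3=n^{3/2}$, so Theorem~\ref{t:mult} is trivial for it.  A
proof of $\omega>2$ by multiplicities is therefore not excluded.  By
Theorem~\ref{t:sym}, it would have to use that some functions on the orbit of
the unit tensor fail to extend to its closure.  By Theorem~\ref{t:deg}, it would
need partitions of size $\Omega(q^{5/2})$.  We expect that no such proof exists.

\begin{conj}
Theorem~\ref{t:mult} holds with $n^{1+o(1)}$ in place of $31\,n^{3/2}$.
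\end{conj}

\subsection{}\label{ss:sharp}
A standard count gives equations of degree $O(r^{3/2})$ for all $1\le r\le n^2/16$.
Let $k=\lceil4\sqrt r\,\rceil$ and $d=k^3$, so that $kr\le d/16$.  The forms of
degree $d$ in the entries of a $k\times k\times k$ subtensor span a space of
dimension $\binom{2d-1}{d}$.  The substitution
$x=\sum_{i\le r}a_i\otimes b_i\otimes c_i$ maps them to a space of dimension at most
$\binom{d+kr}{kr}^3\le(17e)^{3d/16}<2.1^d$, which is smaller.  Thus the least
degree of an equation is $\Theta(n^3)$ for $n^2/100\le r\le n^2/16$.  Can the
exponent $5/4$ in Theorem~\ref{t:deg} be replaced by~$3/2$?

The theorem is special to three factors.  For tensors with four factors, the
minors of an $n^2\times n^2$ flattening are equations of degree $r+1$ for all
$r<n^2$.

\subsection{}
There is a version of Theorem~\ref{t:deg} for the \emph{reduced Kronecker
coefficients} studied in~\cite{PP1}.  Let $\al,\be,\ga$ have fewer than $n$ rows,
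let $k=|\al|+|\be|+|\ga|$, and write $\al[d]=(d-|\al|,\al_1,\al_2,\ldots)$.  Every
HWV of type $(\al[d],\be[d],\ga[d])$ is divisible by $x_{111}^{d-k}$.
Differentiating $d-k$ times by this variable and applying
Proposition~\ref{p:hit}, we get
$$
\overline g(\al,\be,\ga)\,=\,g_r\bigl(\al[d],\be[d],\ga[d]\bigr)
\quad\text{for all}\ \ r\ge1+\sqrt{20\,nk}\ \ \text{and all large}\ d.
$$

\subsection{}
Several ingredients have precedents.  HWV's which vanish on all but a few
colorings appear in~\cite{BI2,IK}.  The passage to sets of points with marginals
$(\la',\mu',\nu')$ in Lemma~\ref{l:chain} refines the bound on Kronecker
coefficients by binary contingency arrays, see~\cite{IMW,PP2}, and the use of
chains there is in the spirit of~\cite{SS}.  Proposition~\ref{p:few} is modeled
on a principle from identity testing: a polynomial with few derivatives has a
monomial of small support, see~\cite{ASS,FS}.  We replace the torus by the
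group~$\Gamma$, and monomials by products of minors.

\end{document}
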